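\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}

\begin{document}

\title[The first eigenvalue of a nonlocal diffusion problem]
{The first eigenvalue of a nonlinear nonlocal diffusion problem in the whole space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal $p$-Laplacian on $\rr^d$, $1\le p<\infty$, with kernel $K(x,y)=\psi(y-Ax)+\psi(x-Ay)$, where $A$ is an invertible matrix. Ignat, Pinasco, Rossi and San Antol\'{\i}n showed, through a case analysis of the Jordan form of $A$, that its first eigenvalue is
$$
\lambda_{1,p}(\rr^d)=2\left|\,|\det A|^{-1/p}-1\right|^p\int_{\rr^d}\psi(z)\,dz .
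$$
We prove this formula in about a page, without distinguishing any cases. The lower bound is the triangle inequality. The upper bound comes from one explicit series, which works for every $A$ and every $p$. The argument allows any nonnegative integrable $\psi$, and it also shows that there are no minimizers when $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

In a nonlocal model of diffusion, mass moves by jumps, and a symmetric kernel $K(x,y)\ge0$ measures the intensity of the exchange between the sites $x$ and $y$. If the flux between two sites is a power of the difference of their densities, the density $u$ solves
\begin{equation}\label{evolution}
u_t(x,t)=\int_{\rr^d}K(x,y)\,|u(y,t)-u(x,t)|^{p-2}\,(u(y,t)-u(x,t))\,dy .
\end{equation}
The book \cite{AMRT} is a general reference for such equations, and \cite{IR} studies the decay of their solutions by energy methods.

The papers closest to this note are \cite{IRS}, for $p=2$, and \cite{IPRS}, for $1\le p<\infty$. Both derive decay estimates for \eqref{evolution} from the positivity of the first eigenvalue, for kernels of the form
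\begin{equation}\label{kernel}
K(x,y)=\psi(y-Ax)+\psi(x-Ay).
\end{equation}
Throughout this note, $A$ is an invertible real $d\times d$ matrix and $\psi\in L^1(\rr^d)$ is nonnegative. We write $\|\cdot\|_p$ for the norm of $L^p(\rr^d)$. As in \cite{IPRS}, the \emph{first eigenvalue} means the number
\begin{equation}\label{eigenvalue}
\lambda_{1,p}(\rr^d)=\inf_{0\ne u\in L^p(\rr^d)}\frac{E(u)}{\|u\|_p^p},
\qquad
E(u)=\int_{\rr^d}\int_{\rr^d}K(x,y)\,|u(x)-u(y)|^p\,dx\,dy .
\end{equation}

Our purpose is to give a short proof of the main result of \cite{IPRS}. It is Theorem~1.1 of that paper, where $\psi$ is also assumed to be bounded and supported in the unit ball.

\begin{theorem}\label{main}
Let $K$ be the kernel \eqref{kernel} and let $1\le p<\infty$. Then
$$
\lambda_{1,p}(\rr^d)=2\left|\,|\det A|^{-1/p}-1\right|^p\int_{\rr^d}\psi(z)\,dz .
$$
\end{theorem}

The only earlier proofs we know are those in \cite{IRS} and \cite{IPRS}. In \cite{IPRS} the lower bound is obtained by optimizing a pointwise inequality with a parameter. For the upper bound, a dilation reduces the problem to finding functions for which $\phi(Ax)$ is close to $|\det A|^{-1/p}\phi(x)$. Most of the work lies in their construction. The basic functions are step functions on pairwise disjoint images of a set, and the choice of the set depends on the spectrum of $A$. This takes five lemmas for the different kinds of real Jordan blocks and three more for their tensor products.

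We keep the dilation and replace the rest. The point is that the images need not be disjoint. If we add the characteristic functions of \emph{all} the images $A^kB$, $k\in\zz$, of a ball $B$, with suitable positive weights, then $\phi(Ax)$ can be compared with $\phi(x)$ term by term. Overlaps are harmless, and the norm of $\phi$ never has to be computed.

The summation device is classical. Two-sided sums with geometric weights along an orbit are the tempering kernels of Pesin theory \cite{KM}, and one-sided ones are used to show that the spectral radius of a positive operator belongs to its spectrum \cite[Chapter~V]{S}. One-sided sums over disjoint sets also appear in \cite{IRS,IPRS} for expansive matrices. More broadly, the existence of almost invariant functions reflects the amenability of the group generated by $A$ and the translations; see \cite{B} for this circle of ideas. We use no result from these sources.

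Whether the infimum in \eqref{eigenvalue} is attained is left undecided in \cite{IPRS}. Our proof of the lower bound answers this for $p>1$.

\begin{theorem}\label{no.minimizer}
If $1<p<\infty$ and $\int_{\rr^d}\psi>0$, then the infimum in \eqref{eigenvalue} is not attained.
\end{theorem}

Two sections follow. Section~\ref{Sect.bounds} contains the whole proof of Theorem~\ref{main}, and Section~\ref{Sect.equality} that of Theorem~\ref{no.minimizer}.

\section{Bounds from below and from above for the first eigenvalue}
\label{Sect.bounds}

Set
$$
m=\int_{\rr^d}\psi(z)\,dz,\qquad \delta=|\det A|^{-1/p},\qquad T_zu(x)=u(Ax+z)\quad (z\in\rr^d).
$$
We have to show that $\lambda_{1,p}(\rr^d)=2m|\delta-1|^p$. For $u\in L^p(\rr^d)$, a change of variables gives
\begin{equation}\label{norm}
\|T_zu\|_p=\delta\,\|u\|_p .
\end{equation}
The two terms of \eqref{kernel} contribute equally to $E(u)$, as one sees by exchanging $x$ and $y$. Substituting $y=Ax+z$ in the first one and using Tonelli's theorem, we get
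\begin{equation}\label{energy}
E(u)=2\int_{\rr^d}\psi(z)\,\|T_zu-u\|_p^p\,dz .
\end{equation}

We begin with the lower bound.

\begin{lemma}\label{lower}
We have $\lambda_{1,p}(\rr^d)\ge 2m|\delta-1|^p$.
\end{lemma}

\begin{proof}
By the triangle inequality and \eqref{norm}, for every $u\in L^p(\rr^d)$ and every $z$,
\begin{equation}\label{triangle}
\|T_zu-u\|_p\ge\big|\,\|T_zu\|_p-\|u\|_p\big|=|\delta-1|\,\|u\|_p .
\end{equation}
Insert this in \eqref{energy}.
\end{proof}

For the upper bound we first remove the translations. This is the dilation step of \cite{IRS,IPRS}, with the continuity of translations in place of their gradient estimate.

\begin{lemma}\label{dilation}
For every $\phi\in L^p(\rr^d)$,
$$
\lambda_{1,p}(\rr^d)\,\|\phi\|_p^p\le 2m\,\|T_0\phi-\phi\|_p^p .
$$
\end{lemma}

\begin{proof}
Let $R>0$ and $u(x)=\phi(x/R)$, so that $T_zu(x)=(T_{z/R}\phi)(x/R)$. By \eqref{energy}, the inequality $\lambda_{1,p}(\rr^d)\|u\|_p^p\le E(u)$, divided by $R^d$, reads
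$$
\lambda_{1,p}(\rr^d)\,\|\phi\|_p^p\le 2\int_{\rr^d}\psi(z)\,\|T_{z/R}\phi-\phi\|_p^p\,dz .
$$
Translations are continuous in $L^p(\rr^d)$, so $T_{z/R}\phi\to T_0\phi$ in $L^p(\rr^d)$ as $R\to\infty$, for each $z$. By \eqref{norm}, the integrand is at most $(1+\delta)^p\|\phi\|_p^p\,\psi(z)$. The lemma follows by dominated convergence.
\end{proof}

Next we construct the test functions.

\begin{lemma}\label{series}
For each $0<s<1$ there is a nonnegative $\phi\in L^p(\rr^d)$ with $\|\phi\|_p>0$ and
\begin{equation}\label{sandwich}
s\delta\,\phi\le T_0\phi\le s^{-1}\delta\,\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the open unit ball and define
$$
\phi(x)=\sum_{k\in\zz}s^{|k|}\,\delta^{-k}\,\chi_B(A^kx).
$$
Since $\|\chi_B(A^k\,\cdot)\|_p=\delta^k\|\chi_B\|_p$, the $k$-th term has norm $s^{|k|}\|\chi_B\|_p$. These norms are summable, so $\phi\in L^p(\rr^d)$. Also $\phi\ge\chi_B$, so $\|\phi\|_p>0$. Shifting the index gives
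$$
\phi(Ax)=\delta\sum_{k\in\zz}s^{|k-1|}\,\delta^{-k}\,\chi_B(A^kx).
$$
All the terms are nonnegative and $s\cdot s^{|k|}\le s^{|k-1|}\le s^{-1}\cdot s^{|k|}$, which proves \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $0<s<1$ and take $\phi$ from Lemma~\ref{series}. Subtracting $\phi$ in \eqref{sandwich}, we find
$$
|T_0\phi-\phi|\le\max\big\{|s\delta-1|,\,|s^{-1}\delta-1|\big\}\,\phi\qquad\text{a.e. in }\rr^d .
$$
Lemmas~\ref{lower} and~\ref{dilation} therefore give
$$
2m|\delta-1|^p\le\lambda_{1,p}(\rr^d)\le 2m\max\big\{|s\delta-1|^p,\,|s^{-1}\delta-1|^p\big\},
$$
and the theorem follows on letting $s\to1$.
\end{proof}

\begin{remark}
Unlike those of \cite{IPRS}, our test functions need not have compact support. Nothing is lost: by \eqref{norm} and \eqref{energy}, $E^{1/p}$ is a bounded seminorm on $L^p(\rr^d)$, so the infimum in \eqref{eigenvalue} is the same over the dense subspace $C_c^\infty(\rr^d)$.
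\end{remark}

\section{The case of equality}
\label{Sect.equality}

It remains to see when \eqref{triangle} can be an equality. For $p=2$, $z=0$ and expansive $A$, this was examined in \cite{IRS} by means of the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem~\ref{no.minimizer}]
Suppose that $u\ne0$ attains the infimum. By Theorem~\ref{main} and \eqref{energy}, equality holds in \eqref{triangle} for almost every $z$ in $\{\psi>0\}$. This set has positive measure, so equality holds at two distinct points $z_1$ and $z_2$.

Since $1<p<\infty$, the equality case of Minkowski's inequality shows that $T_{z_1}u$ and $T_{z_2}u$ are positive multiples of $u$. By \eqref{norm}, both are equal to $\delta u$. As $A$ is invertible, it follows that $u(y+z_1)=u(y+z_2)$ for almost every $y$.

Thus $u$ has the nonzero period $h=z_1-z_2$. The integral of $|u|^p$ is then the same over each of the slabs $\{y: j|h|^2\le y\cdot h<(j+1)|h|^2\}$, $j\in\zz$, which partition $\rr^d$. Since $u\in L^p(\rr^d)$, all these integrals vanish. Hence $u=0$, a contradiction.
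\end{proof}

\begin{remark}
Theorem~\ref{no.minimizer} fails for $p=1$. Let $A=2I$, let $\psi$ be supported in the closed unit ball, and take $u=\chi_B$. For $|z|\le1$ we have $0\le T_zu\le u$, so \eqref{triangle} is an equality and $u$ is a minimizer.
\end{remark}

\end{document}
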